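\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\se}{\stackrel{s}{\hookrightarrow}}
\newcommand{\la}{\lambda}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Symplectic embeddings $E(1,a,b)\to B^4(\la)\times\CC$]{Symplectic embeddings of six-dimensional ellipsoids into the product of a four-ball and the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

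\begin{abstract}
Let $f(a,b)$ be the infimum of those $\la$ for which the ellipsoid $E(1,a,b)$ embeds symplectically into $B^4(\la)\times\CC$. McDuff and Siegel computed the limit of $f$ as $b\to\infty$. We treat finite $b$. We compute $f(a,a)$ for all $a\ge 48/7$, and find a regular infinite staircase with one step at each integer. Beyond the Fibonacci stairs, we show that symplectic folding is optimal exactly when $a$ is rational with numerator at most $b$, and we compute $f$ near all these points. For arbitrary $7\le a\le b$ we determine $f$ up to a factor $2$ in the variable $b$.

The obstructions come from holomorphic spheres with three branches through one point, which are rigid only in dimension six. The embeddings improve on folding, and disprove a conjecture of Hind.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and result}

\subsection{Introduction}
Gromov's Nonsqueezing Theorem~\cite{Gr85} tells us, in every dimension, which ellipsoids embed symplectically into the product of a disc and a Euclidean space. This paper concerns the next case, where the disc is replaced by a four-ball. On $\CC^k$ we use the coordinates $x_j=\pi|z_j|^2$ and $\theta_j=\frac1{2\pi}\arg z_j\in\RR/\ZZ$, and the form $\omega=\sum dx_j\wedge d\theta_j$. Set
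$$
E(a_1,\dots,a_k)=\Bigl\{\sum x_j/a_j<1\Bigr\},\qquad B^4(\la)=E(\la,\la),
$$
and write $U\se V$ if $U$ embeds symplectically into $V$.

Four-dimensional ellipsoid embeddings are well understood. McDuff and Schlenk~\cite{McSch12} computed $c_B(a)=\inf\{\la\mid E(1,a)\se B^4(\la)\}$. Its graph starts with the Fibonacci stairs, whose edges lie over $2,5,\frac{13}2,\frac{34}5,\frac{89}{13},\dots$ and accumulate at $\tau^4=\frac{7+3\sqrt5}2$. The corresponding functions for the cube and for integral polydiscs were found in \cite{FrMu12} and~\cite{CFS17}. In higher dimensions the ball packing problem was recently solved~\cite{OA26}, but for ellipsoids only partial results are available, see \cite{BuHi11} and~\cite[\S1.1]{Si25}. Most progress has been made on the function
$$
f(a,b):=\inf\bigl\{\la>0\mid E(1,a,b)\se B^4(\la)\times\CC\bigr\},\qquad a,b\ge1,
$$
which Hind~\cite{Hi15} proposed to compute. The following is known.

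Building on \cite{Gu08,HiKe14}, Hind showed by symplectic folding that
\begin{equation}\label{e:fold}
f(a,b)\le\frac{3a}{a+1},
\end{equation}
with equality if $a\in\{2,5,8,\dots\}$ and $b\ge a$. We call the graph of the right hand side the folding curve. The limit $b\to\infty$ is the stabilized embedding problem. After the partial results \cite{CrHi18,CHM18,McD18}, it was solved by McDuff and Siegel~\cite{MS24}: the limit equals $c_B(a)$ for $a\le\tau^4$ and $\frac{3a}{a+1}$ for $a\ge\tau^4$. Their obstruction~\cite{MS23} also gives equality in~\eqref{e:fold} if $a=\frac pq>\tau^4$ is in lowest terms, $3$ divides $p+q$, and $b\ge p$. None of the upper bounds in these works involves~$b$. As far as we know, it was open whether $f(a,b)$ depends on $b\ge a$ at all.

\subsection{Result}
We begin with the ellipsoids whose two longer axes agree. These are the furthest from the stabilized situation.

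\begin{theorem}\label{t:stairs}
For every integer $k\ge7$,
$$
f(a,a)=\begin{cases}
\dfrac{3a}{k+1}&\text{if } a\in\bigl[k-\frac1k,\,k\bigr],\\[0.9em]
\dfrac{3k}{k+1}&\text{if } a\in\bigl[k,\,k+1-\frac1{k+1}\bigr].
\end{cases}
$$
This determines $f(a,a)$ for all $a\ge\frac{48}7$.
\end{theorem}

From now on all fractions $\frac pq$ are positive and in lowest terms, and $n:=p+q$. We call $\frac pq$ \emph{admissible} if $\frac pq>\tau^4$ or if $\frac pq$ is one of the edges $\frac{13}2,\frac{34}5,\frac{89}{13},\dots$ of the Fibonacci stairs. Define
$$
\ell(a,b):=\max_{p/q}\;\frac{3\min\{p,\,qa,\,b\}}{p+q},
$$
where the maximum is over all fractions.

\begin{theorem}\label{t:main}
\begin{itemize}
\item[(i)] Assume that $a>\tau^4$ or that $a$ is admissible. Then $f(a,b)=\frac{3a}{a+1}$ if and only if $a=\frac pq$ is rational and $b\ge p$.
\item[(ii)] If $\frac pq$ is admissible and $b\ge p$, then
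$$
f(a,b)=\begin{cases}
\dfrac{3qa}{n}&\text{if }\;\frac pq\bigl(1+\frac1{nb}\bigr)^{-1}\le a\le\frac pq,\\[0.9em]
\dfrac{3p}{n}&\text{if }\;\frac pq\le a\le\frac pq\bigl(1-\frac p{nqb}\bigr)^{-1}.
\end{cases}
$$
\item[(iii)] For all $7\le a\le b$ we have $\ell(a,b)\le f(a,b)\le\ell(a,2b)$.
\end{itemize}
\end{theorem}

\begin{remarks}
{\bf 1.} Hind conjectured in~\cite[\S1.2]{Hi15} that $f(a,b)=c_B(a)$ whenever $a$ is an edge of the Fibonacci stairs and $b\ge a$. At these points $c_B(a)=\frac{3a}{a+1}$. By~(i), the conjecture fails at every edge from $\frac{13}2$ on, and the correct hypothesis is $b\ge p$. For instance, $f(\frac{13}2,\frac{13}2)\le\frac{18}7<\frac{13}5=c_B(\frac{13}2)$ by~\eqref{e:up1} below.

{\bf 2.} The lower bounds are due to Hind--Kerman and McDuff--Siegel when $3$ divides $p+q$. This accounts for every third step in Theorem~\ref{t:stairs}. To our knowledge the other lower bounds are new, as are the upper bounds that lie below both $c_B$ and the folding curve.
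\end{remarks}

\noindent{\bf Geometric description of the result.}
Each step in Theorem~\ref{t:stairs} consists of a segment of a line through the origin followed by a horizontal segment. The edge of the $k$th step lies on the folding curve, over the integer~$k$. For fixed $b$, the graph of $a\mapsto f(a,b)$ has a step of the same shape at each fraction beyond $\tau^4$ with numerator at most~$b$. Beyond $\tau^4$ it touches the folding curve at the edges of these steps and nowhere else. As $b$ grows, the edges become dense in the folding curve.

\subsection{Interpretation}
Cristofaro-Gardiner, Frenkel and Schlenk~\cite{CFS17} found a regular infinite staircase as a rescaled limit of embedding functions for longer and longer polydiscs, and observed that its edges lie on a folding curve. Theorem~\ref{t:stairs} shows that in dimension six such a staircase is itself an embedding function.

Theorem~\ref{t:main} shows that the smooth part of the stabilized function of~\cite{MS24} conceals arithmetic. Its value at an irrational point is not attained by any bounded ellipsoid $E(1,a,b)$. At a rational point it is attained as soon as the third axis reaches the numerator.

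\subsection{Other targets and stabilization}\label{ss:other}
A \emph{convex toric domain} is a set $X=\{z\in\CC^2\mid (x_1,x_2)\in\Omega\}$, where $\Omega$ is bounded, convex, open in $\RR^2_{\ge0}$, and preserved by decreasing either coordinate. We write $\la X$ for the domain defined by $\la\Omega$. Let $w_1,w_2,w_3$ be the suprema of $x_1$, $x_2$ and $x_1+x_2$ on $\Omega$, and set
$$
t(X):=\min\Bigl\{\frac{w_1}2,\frac{w_2}2,\frac{w_3}3\Bigr\}.
$$
Our constructions use only this number.

\begin{corollary}\label{c:targets}
Theorems~\ref{t:stairs} and~\ref{t:main} remain true if in the definition of $f$ the ball $B^4(\la)$ is replaced by $\la X$, where $X$ is any convex toric domain with $w_3=1$ and $w_1,w_2\ge\frac23$.
\end{corollary}

This applies to the ellipsoids $X=E(1,c)$ with $\frac23\le c\le1$. Letting $b\to\infty$ gives their stabilized embedding function in dimension six for $a\ge\tau^4$. Ellipsoid targets in this range were left open in~\cite{CHS22}.

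\subsection{Method}
The obstructions of \cite{HiKe14,MS23} come from spheres in $\CP^2\times\CC$ with one highly tangent branch through the centre of the ellipsoid. The index of such a sphere vanishes only if $3$ divides $p+q$. In dimension six, a sphere with three such branches has index zero for all $p,q$. To find one, we put the three tangency constraints at different heights in the $\CC$-factor, where no sphere can satisfy them, and let the heights collide. The spheres in which all three branches have merged contribute a non-zero number, and this must be cancelled by spheres with three distinct branches. Collisions of tangency constraints were studied in dimension four in~\cite{MS21}.

The embeddings are explicit and made in two steps. First we push the ellipsoid into $\cN\times\CC$, where
$$
\cN:=\{z\in\CC^2\mid \min(x_1,x_2)<1\}
$$
is the union of two cylinders. For this we use a family of McDuff's probes~\cite{McD11}, and it is here that a finite third axis helps. Then we wind the two cylinders around the inside of the target and separate the turns in the $\CC$-factor. This idea is due to Guth~\cite{Gu08} and Hind~\cite{Hi15}. We carry it out with Lagrangian products, as in \cite{Tr95,Sch05}.

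\subsection{Outlook}
We do not determine $f$ everywhere. On the diagonal, $f(a,a)=c_B(a)$ for $a\le\frac{25}4$ by~\cite{Hi15}, and the interval $(\frac{25}4,\frac{48}7)$ remains open. Off the diagonal we expect the lower bound to be the truth.

\begin{conjecture}
$f(a,b)=\ell(a,b)$ for $7\le a\le b$.
\end{conjecture}

The inequalities defining $\ell$ are those of the Jankins--Neumann ``ziggurat'' for rotation numbers~\cite{JaNe85,CaWa11}. We have no explanation for this. In dimensions above six our three-branched spheres have negative index, so the answer may well change under a further stabilization.

\section{Methods of proof}

We state one obstruction and two constructions, and deduce the results from them. They are proved in Sections~\ref{s:obs} and~\ref{s:emb}. A compact set is said to embed if some neighbourhood of it does.

\subsection{The obstruction and the two constructions}

\begin{proposition}\label{p:obs}
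Let $\frac pq$ be admissible. If $E(a_1,a_2,a_3)\se B^4(\la)\times\CC$, then
$$
3\min\{pa_1,\,qa_2,\,a_3\}\le(p+q)\,\la .
$$
\end{proposition}

\begin{proposition}\label{p:probe}
Let $y_1,y_2,y_3>0$ satisfy $y_1\ge\frac pn$ and $ny_2+y_3\ge q$ for some fraction~$\frac pq$. Then every compact subset of the ellipsoid $\{y_1x_1+y_2x_2+y_3x_3<1\}$ embeds symplectically into $\cN\times\CC$.
\end{proposition}

\begin{proposition}\label{p:wind}
Let $X$ be a convex toric domain with $t(X)\ge1$. Then every compact subset of $\cN\times\CC$ embeds symplectically into $X\times\CC$.
\end{proposition}

For $t>0$ set $y=(t,\frac ta,\frac tb)$. Since $t(B^4(3))=1$, Proposition~\ref{p:wind} and scaling show that $f(a,b)\le3t$ whenever the compact subsets of $\{y\cdot x<1\}$ embed into $\cN\times\CC$. If $y_1+y_2\ge1$, they do so by inclusion, which recovers~\eqref{e:fold}. By Proposition~\ref{p:probe} and the symmetry of $\cN$, they also do so if for some $\frac pq$
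\begin{align}
&y_1\ge\tfrac pn\ \text{ and }\ ny_2+y_3\ge q,\qquad\text{or}\label{e:P1}\\
&y_2\ge\tfrac qn\ \text{ and }\ ny_1+y_3\ge p.\label{e:P2}
\end{align}
Thus for every fraction $\frac pq$,
\begin{align}
f(a,b)&\le3\max\Bigl\{\frac pn,\ \frac q{n/a+1/b}\Bigr\},\label{e:up1}\\
f(a,b)&\le3\max\Bigl\{\frac{qa}n,\ \frac p{n+1/b}\Bigr\},\label{e:up2}
\end{align}
while for every admissible fraction Proposition~\ref{p:obs} gives
\begin{equation}\label{e:low}
f(a,b)\ge\tfrac3n\min\{p,qa,b\}.
\end{equation}

\subsection{Proof of Theorem~\ref{t:stairs}}
By \eqref{e:low} for the fraction $\frac k1$, we have $f(a,a)\ge\frac{3\min\{k,a\}}{k+1}$ for $k\ge7$. By \eqref{e:up1} for the fraction $\frac j1$,
$$
f(a,a)\le3\max\Bigl\{\frac j{j+1},\frac a{j+2}\Bigr\}.
$$
The two entries agree at $a=j+1-\frac1{j+1}$. Taking $j=k-1$ on the first interval and $j=k$ on the second, we get the lower bound back. \qed

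\subsection{Proof of Theorem~\ref{t:main}}
(i) If $a=\frac pq$ and $b\ge p$, equality follows from \eqref{e:fold} and~\eqref{e:low}. In the other cases set $t=\frac a{a+1}$, so that $y_2=1-t$. We claim that there are coprime integers $0<p_1<n_1$ with
$$
0<n_1t-p_1<\tfrac tb .
$$
If $a$ is irrational, take a convergent of $t$ from below with large denominator. If $a=\frac pq$ and $b<p$, then $t=\frac pn$. Take a positive solution of $n_1p-p_1n=1$, so that $n_1t-p_1=\frac1n<\frac tb$.

With $q_1=n_1-p_1$ we now have $y_1>\frac{p_1}{n_1}$ and $n_1y_2+y_3>q_1$. So \eqref{e:P1} holds for $\frac{p_1}{q_1}$ even after decreasing $t$ slightly, and $f(a,b)<3t$.

(ii) On the first interval the maximum in \eqref{e:up2} is $\frac{qa}n$, and on the second the maximum in \eqref{e:up1} is $\frac pn$. Since $b\ge p$, these bounds agree with~\eqref{e:low}.

(iii) The fraction $\frac71$ contributes $\frac{21}8$ to $\ell(a,b)$, and a fraction $\frac pq<7$ contributes at most $\frac{3p}n<\frac{21}8$. The maximum is therefore attained at an admissible fraction, and $\ell(a,b)\le f(a,b)$ by~\eqref{e:low}.

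For the upper bound let $t=\frac13\ell(a,2b)\ge\frac78$. We may assume that $y_1+y_2<1$. For each $\frac pq$ we have $\min\{p,qa,2b\}\le tn$, that is,
$$
\tfrac pn\le y_1\quad\text{or}\quad\tfrac pn\ge1-y_2\quad\text{or}\quad n\ge\tfrac2{y_3}.
$$
Let $M$ be the largest integer less than $2/y_3$. Then the interval $(y_1,1-y_2)$ lies between two consecutive terms $\frac pn<\frac{p'}{n'}$ of the Farey sequence of order~$M$. Neither term is $0$ or $1$, because $M\ge8$ and $y_1\ge\frac78$, and because $\frac1M\le y_3\le y_2$. Consecutive terms satisfy $\frac{p'}{n'}-\frac pn=\frac1{nn'}$ and $n+n'\ge M+1\ge2/y_3$.

If $n'\ge1/y_3$, then $ny_2\ge n(1-\frac{p'}{n'})=q-\frac1{n'}\ge q-y_3$, so \eqref{e:P1} holds for $\frac pq$. Otherwise $n\ge1/y_3$. Then $n'y_1\ge p'-\frac1n\ge p'-y_3$, so \eqref{e:P2} holds for $\frac{p'}{n'-p'}$. In both cases $f(a,b)\le3t$. \qed

\begin{proof}[Proof of Corollary~\ref{c:targets}]
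The lower bounds persist because $X\subset B^4(1)$, and the upper bounds persist because $t(3X)=1$.
\end{proof}

\section{Spheres with three branches through a point}\label{s:obs}

In this section we prove Proposition~\ref{p:obs}. Fix an admissible fraction $\frac pq$. Set $s=1$ if $3$ divides $n$ and $s=3$ otherwise, and let $d=\frac{sn}3$. Thus
\begin{equation}\label{e:lcm}
3d=sn=\operatorname{lcm}(3,n).
\end{equation}
After shrinking the ellipsoid slightly, we may assume that its closure embeds into $W=\CP^2\times T^2$, where lines have area $\la$ and the torus is large. A sphere of degree $e$ in $W$ has area $e\la$ and Chern number $3e$.

\subsection{Tangency constraints}
A \emph{chart} is a smooth embedding into $W$ of a closed ellipsoid centred at $0\in\CC^3$, such that the image of the standard complex structure is $\omega$-tame. The given embedding is a chart. A tame almost complex structure $J$ on $W$ is \emph{adapted} if it is standard on the chart. We also fix finitely many \emph{heights} $w_i\in\CC$, such that the points $(0,0,w_i)$ lie in the interior of the chart. If a $J$-sphere $u$ maps $\zeta$ to $(0,0,w_i)$, the \emph{order} of $u$ at $\zeta$ is the triple $m=(m_1,m_2,m_3)$ of vanishing orders of $z_1$, $z_2$ and $z_3-w_i$ along~$u$. We write $|m|=m_1+m_2+m_3$.

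We use the standard transversality theorem for tangency constraints, see \cite[\S6]{CiMo07} and~\cite[\S3]{MS23}. Consider simple $J$-spheres of degree $e$ with $r$ distinct marked points, mapped to prescribed heights with orders at least $m^1,\dots,m^r$, modulo reparametrization. For generic adapted $J$ these form a regular, oriented manifold of dimension
$$
2\Bigl(3e-\sum_{i=1}^r(|m^i|-1)\Bigr).
$$
Over a generic path of charts, heights and adapted structures, they form a manifold of one dimension more. The marked points may have the same image, since the proof only perturbs $J$ near injective points outside the chart, and every simple sphere has such points. In particular a generic $J$, and every member of a generic path, has the following property.
\begin{itemize}
\item[$(*)$] If a simple $J$-sphere $v$ maps distinct points to the given heights with orders $m^1,\dots,m^r$, then these orders are finite and $\sum(|m^i|-1)\le c_1(v)$.
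\end{itemize}

Let $\sigma=(\sigma_1,\dots,\sigma_r)$ be a tuple of positive integers with sum $s$, and let $w=(w_1,\dots,w_r)$. Denote by $\cM_\sigma(J,w)$ the space of simple $J$-spheres of degree $d$ with distinct marked points $\zeta_1,\dots,\zeta_r$, such that $\zeta_i$ is mapped to $(0,0,w_i)$ with order at least $(\sigma_ip,\sigma_iq,1)$. By \eqref{e:lcm} its expected dimension is zero. We call $\sigma_i$ the \emph{weight} of $\zeta_i$. The goal is to show that $\cM_{(1,\dots,1)}(J,0)$ is not empty.

\subsection{Compactness}
We normalize $dd^c$ by $dd^c\log|\zeta|^2=\delta_0$. Then $\omega=dd^c(x_1+x_2+x_3)$ on~$\CC^3$.

\begin{lemma}\label{l:comp}
Consider charts, heights $w^\nu$ and adapted structures $J_\nu$ converging to a chart, heights $w$ and a structure $J$ with property~$(*)$. After passing to a subsequence and reparametrizing, any sequence $u_\nu\in\cM_\sigma(J_\nu,w^\nu)$ converges smoothly to a simple $J$-sphere $u$, and the marked points converge. If marked points of total weight $k\ge1$ converge to $\zeta$, then the order of $u$ at $\zeta$ is exactly $(kp,kq,1)$.
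\end{lemma}

\begin{proof}
Take a Gromov limit with marked points. In its domain, form the union of the constant components and the marked points. Let $G$ be a connected component of this union that contains marked points, and let $k_G$ be their total weight. The points $\beta$ where $G$ meets the non-constant components will be called the branches at~$G$. Let $p_\beta,q_\beta$ be the vanishing orders of $z_1,z_2$ at~$\beta$. They are finite by~$(*)$.

The function $\psi=\log(|z_1|^{2q}+|z_2|^{2p})$ is plurisubharmonic. Draw a small circle around each branch at $G$. For large $\nu$ these circles bound a region in the domain of $u_\nu$ that is mapped into the chart and contains the marked points converging to~$G$. On this region $dd^c(\psi\circ u_\nu)$ is a positive measure, with mass at least $\sigma_ipq$ at the $i$th marked point. Apply Stokes' theorem, let $\nu\to\infty$, and then shrink the circles. This gives $k_G\,pq\le\sum_\beta\min\{qp_\beta,pq_\beta\}$, and hence
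\begin{equation}\label{e:hidden}
k_G\,n\le\sum_\beta n\min\Bigl\{\frac{p_\beta}p,\frac{q_\beta}q\Bigr\}\le\sum_\beta(p_\beta+q_\beta).
\end{equation}
This is the hidden constraint of~\cite{MS23}. The second inequality is strict unless every $(p_\beta,q_\beta)$ is proportional to $(p,q)$.

Now consider a non-constant component, a $j$-fold cover of a simple sphere~$v$. The branches on it lie over distinct points of the domain of $v$, with orders $m^1,m^2,\dots$ say. By $(*)$, the sum over all branches on this component satisfies
\begin{equation}\label{e:index}
\sum_\beta(p_\beta+q_\beta)\le j\sum_i(m^i_1+m^i_2)\le j\sum_i(|m^i|-1)\le j\,c_1(v).
\end{equation}
The left hand sides of \eqref{e:hidden} add up to $sn$, and the right hand sides of \eqref{e:index} add up to $3d=sn$. So all these inequalities are equalities. It follows that $m^i_3=1$, that $(m^i_1,m^i_2)$ is an integer multiple of $(p,q)$, and that $c_1(v)$ is a multiple of~$n$. As $c_1(v)$ is also a positive multiple of $3$, \eqref{e:lcm} gives $c_1(v)\ge3d$.

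Hence there is only one non-constant component, and it is simple. No energy is lost, so the convergence is smooth. Since the genus is zero, each $G$ has a single branch, and equality in \eqref{e:hidden} gives its order.
\end{proof}

If the heights are distinct, the marked points cannot collide, so $\cM_\sigma(J,w)$ is finite for generic~$J$. Let $N_\sigma$ be its signed count. Any two charts can be joined by a path of charts, by shrinking and linearizing them. Applying the lemma to a generic path, we see that $N_\sigma$ is independent of the chart, of the distinct heights, and of~$J$.

If all heights are $0$, the marked points cannot collide either, since $z_3$ would then vanish to order at least two at the limit point. So $\cM_\sigma(J,0)$ is finite for generic $J$ as well. Let $n_\sigma(J)$ be its signed count.

\subsection{The counts for distinct heights}
We need one algebraic curve. For $s=1$ it is provided by~\cite{MS24}. We obtain it for both values of $s$ from the same source as that paper, the tropical vertex.

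\begin{lemma}\label{l:curve}
There are a simple holomorphic sphere $u\colon\CP^1\to\CP^2$ of degree $d$ and local holomorphic coordinates $z_1,z_2$ centred at $u(\infty)$, such that $z_1$ and $z_2$ vanish along $u$ at $\infty$ to orders exactly $sp$ and $sq$. No other point is mapped to $u(\infty)$.
\end{lemma}

\begin{proof}
Set $\alpha=d-2sq$ and $\beta=d-sq$. Then $0<\alpha<\beta$ because $p>5q$, and $\gcd(\alpha,\beta)=\gcd(d,sq)=1$. Moreover,
$$
\alpha^2+\beta^2-3\alpha\beta=s^2pq-d^2\le1 .
$$
Indeed, this number is negative if $\frac pq>\tau^4$, and it equals $1$ at the Fibonacci edges.

Write the weighted projective plane $\mathbb P(\alpha,\beta,1)$ as $\CC^2\cup D_\infty$. Remove its three torus fixed points, and blow up three distinct points on each coordinate axis. Consider the genus zero Gromov--Witten invariants of this surface relative to $D_\infty$, in the classes that have intersection number $1$ with $D_\infty$ and $0$ with the proper transforms of the axes. They do not depend on the points blown up. By theorems of Reineke~\cite{Re10} and Gross--Pandharipande--Siebert~\cite{GPS10}, their sum is three times the Euler characteristic of the moduli space of stable representations of the $3$-Kronecker quiver with dimension vector $(\alpha,\beta)$. This Euler characteristic is positive when $\alpha^2+\beta^2-3\alpha\beta\le1$. For these statements see \cite[Theorems~1 and~2, \S3.2 and \S4]{GP10}.

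So there is a stable map in one of these classes. On each axis we choose the points where the non-zero coordinate is a cube root of~$-1$. The boundary curves of our surface are not complete, so each component of the stable map meets them non-negatively. It therefore misses the proper transforms of the axes. In particular it is not an exceptional curve, so a non-constant component must meet $D_\infty$. Hence there is exactly one such component, and it meets $D_\infty$ once. It is given by polynomials $(A,B)$ of degrees $\alpha$ and $\beta$. That it misses the proper transforms of the axes means that $A$ divides $B^3+1$ and $B$ divides $A^3+1$. Thus
$$
C:=\frac{A^3+B^3+1}{AB}
$$
is a polynomial, of degree $2\beta-\alpha=d$.

Let $u=[B:A:C]$. Since $ABC-A^3-B^3=1$, this map has degree $d$ and meets the nodal cubic $\{XYZ=X^3+Y^3\}$ only at $\infty$, with multiplicity $3d$. There the affine coordinates $\xi=X/Z$ and $\eta=Y/Z$ vanish to orders $d-\beta=sq$ and $d-\alpha=2sq$. Factor $\xi\eta-\xi^3-\eta^3=z_1z_2$ near the node, where $z_1=\eta$ and $z_2=\xi$ up to terms of higher order. Then $z_2$ vanishes to order $sq$, and $z_1$ to order $3d-sq=sp$. If $u$ is a $j$-fold cover, the cover is totally ramified at $\infty$, so $j$ divides $\gcd(d,sq)=1$.
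\end{proof}

\begin{lemma}\label{l:values}
$N_\sigma=0$ if $\sigma$ has at least two entries, and $N_{(s)}>0$.
\end{lemma}

\begin{proof}
Take a chart that is the restriction of a product of charts in $\CP^2$ and $T^2$, and an adapted product structure $J_0=j\oplus i$. Every stable $J_0$-sphere lies in a fibre $\CP^2\times\{pt\}$, so none passes through two different heights. By Gromov compactness the same holds in degree $d$ for all $J$ near $J_0$. This proves the first claim.

The space $\cM_{(s)}(J_0,0)$ is the space $\cM(j)$ of simple $j$-spheres of degree $d$ in $\CP^2$ with a marked point of order at least $(sp,sq)$. For generic adapted $j$ this space is regular of dimension zero, and every simple $j$-sphere $v$ satisfies $m_1+m_2\le c_1(v)$ at each single point over the origin. With only one marked point, each component in the proof of Lemma~\ref{l:comp} carries at most one branch, so this inequality can replace~$(*)$. Hence $\cM(j)$ is finite, its elements have order exactly $(sp,sq)$, and elements of $\cM_{(s)}(J,0)$ subconverge to them as $J\to J_0$. The $T^2$-direction adds the operator $\bar\partial$ on functions vanishing at the marked point, which is complex linear and invertible. So $N_{(s)}$ is the signed count of $\cM(j)$.

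Next we determine the signs. Let $j$ be any adapted structure, and let $u\in\cM(j)$ have order exactly $(sp,sq)$ at the marked point $\zeta=0$. The sections of $u^*T\CP^2$ of the form $(\zeta^{sp}\xi_1,\zeta^{sq}\xi_2)$ near $0$ are the sections of a bundle $F$ of degree $3d-sn=0$. The linearized constrained problem is a real Cauchy--Riemann operator on~$F$. The vector fields on the sphere that vanish at $0$ are the sections of a line bundle of degree~$1$. The differential $du$ maps this line bundle to $F$, and this map is non-zero at $0$ because the orders are exact. Its image spans an invariant line subbundle of degree $1+Z$, where $Z$ counts the critical points of $u$ other than~$0$. The quotient has degree $-1-Z$.

On the sphere, a real Cauchy--Riemann operator on a line bundle is surjective if and only if the degree is at least $-1$, see~\cite{HLS97}. So $u$ is regular if and only if $Z=0$. In that case the operator can be deformed through surjective operators to a complex linear one, and $u$ counts positively.

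It remains to find one such $u$ with $Z=0$, since it then persists when $j$ is perturbed to a generic structure. Take the curve and the coordinates of Lemma~\ref{l:curve}, with a chart so small that it contains no critical value other than $u(\infty)$. Around each critical point $\zeta_0\ne\infty$ choose a small annulus on which $u$ is an embedding and whose image meets no other part of the curve. In local holomorphic coordinates add $\varepsilon\chi(\zeta)(\zeta-\zeta_0)v$ to $u$, where $\chi$ falls from $1$ to $0$ across the annulus and $v\in\CC^2$ is generic. For small $\varepsilon$ the new map has $Z=0$. It is holomorphic except on the annuli, where it is close to a holomorphic embedding. So it is $j$-holomorphic for an adapted $j$ that differs from the standard structure only near their images.
\end{proof}

\subsection{Letting the heights collide}
For a partition $P$ of $\{1,\dots,r\}$, let $\sigma/P$ be the tuple of the sums $\sigma_I=\sum_{i\in I}\sigma_i$ over the blocks $I$ of~$P$.

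\begin{lemma}\label{l:collide}
For any chart and generic adapted $J$ we have $N_\sigma=\sum_Pn_{\sigma/P}(J)$.
\end{lemma}

\begin{proof}
Choose $J$ generic for the height $0$ and for a sequence of tuples $w$ of distinct heights tending to~$0$. By Lemma~\ref{l:comp}, for small $w$ each element of $\cM_\sigma(J,w)$ is close to an element $u$ of $\cM_{\sigma/P}(J,0)$, where $P$ records which marked points collide.

Conversely, fix $P$ and such a $u$. The function $z_3\circ u$ is a local coordinate at the marked point $\zeta_I$ of each block $I$. So near $\zeta_I$ every $J$-sphere close to $u$ is a graph $(z_1,z_2)=(g_I(z_3),h_I(z_3))$. This sphere defines an element of $\cM_\sigma(J,w)$, with $\zeta_i$ near $\zeta_I$ for $i\in I$, if and only if for all $I$
$$
\prod_{i\in I}(z_3-w_i)^{\sigma_ip}\ \text{ divides } g_I\qquad\text{and}\qquad\prod_{i\in I}(z_3-w_i)^{\sigma_iq}\ \text{ divides } h_I .
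$$
The marked points are then determined by the sphere. The remainders of these divisions define a map $R_w$ to $\CC^{sn}=\CC^{3d}$, on a neighbourhood of $u$ in the $6d$-dimensional manifold of unmarked $J$-spheres. It depends smoothly on $w$, also where heights coincide.

For $w=0$ the remainders are the jets that define $\cM_{\sigma/P}(J,0)$. For distinct $w_i$ they differ from the jets that define $\cM_\sigma(J,w)$ by a complex linear isomorphism. In both cases the sign of a solution is therefore its sign as a zero of $R_w$. Since $u$ is a non-degenerate zero of $R_0$, the map $R_w$ has exactly one zero near $u$ for small $w$, and this zero has the same sign.
\end{proof}

If $s=1$, then $n_{(1)}(J)=N_{(1)}>0$. If $s=3$, Lemmata~\ref{l:values} and~\ref{l:collide} give
$$
N_{(3)}=n_{(3)},\qquad0=n_{(2,1)}+n_{(3)},\qquad0=n_{(1,1,1)}+3\,n_{(2,1)}+n_{(3)},
$$
and hence $n_{(1,1,1)}=2N_{(3)}>0$. In both cases we have proved:

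\begin{corollary}\label{c:sphere}
For any chart and generic adapted $J$, there is a $J$-sphere of degree $d$ that maps $s$ distinct points to the centre of the chart, each with order $(p,q,1)$.
\end{corollary}

\subsection{Proof of Proposition~\ref{p:obs}}
Let $u$ be the sphere of Corollary~\ref{c:sphere} for the chart given by the embedded ellipsoid. Decrease the $a_j$ slightly once more, so that the closure of $E=E(a_1,a_2,a_3)$ lies in the interior of the chart. Set $Q=\{\xi\in\RR^3_{\ge0}\mid\sum\xi_j/a_j\ge1\}$ and
$$
\Psi(z)=\sup_{\xi\in Q}\ \sum_{j=1}^3\xi_j\Bigl(1+\log\frac{x_j}{\xi_j}\Bigr).
$$
Locally the supremum can be taken over a compact set, and $\Psi$ is plurisubharmonic. The $j$th summand is concave in $\xi_j$, with maximum $x_j$ at $\xi_j=x_j$. Hence $\Psi=x_1+x_2+x_3$ outside $E$. Inside $E$ the supremum is attained on the triangle $\sum\xi_j/a_j=1$, so there
$$
\Psi=\max_j\,(a_j\log x_j)+O(1).
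$$
Thus $dd^c(\Psi\circ u)$ is a positive measure, with mass $\min\{pa_1,qa_2,a_3\}$ at each of the $s$ marked points. By Stokes' theorem, its total mass over the chart equals the area of the part of $u$ in the chart. The rest of $u$ has positive area. Therefore
$$
s\min\{pa_1,qa_2,a_3\}\le d\la=\tfrac13\,sn\la .
$$
Letting the $a_j$ return to their original values completes the proof. \qed

\section{The embeddings}\label{s:emb}

\subsection{Proof of Proposition~\ref{p:probe}}
Decreasing the $y_j$ enlarges the ellipsoid, so we may assume that $y_1=\frac pn$. If $y_2\ge\frac qn$, the ellipsoid is contained in $\cN\times\CC$. So we may also assume that
$$
y_2=\tfrac qn-\delta,\qquad y_3=n\delta,\qquad\text{with }\,0<\delta<\tfrac qn .
$$
Fix $r<1$. We shall displace $E_r=\{y\cdot x\le r\}$ from $Z=\{x_1\ge1,\ x_2\ge1\}$, the complement of $\cN\times\CC$. Define
$$
\mu_1=x_1+qx_3,\qquad\mu_2=x_2-px_3,\qquad\rho=\frac{p\mu_1+q\mu_2}n-1=\frac{px_1+qx_2}n-1 .
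$$
Then $y\cdot x=1+\rho-\delta\mu_2+q\delta x_3$, so $E_r$ is given by
\begin{equation}\label{e:Er}
q\delta\,x_3\le\delta\mu_2-\rho-(1-r).
\end{equation}
On $Z$ we have $\mu_1\ge1$ and $\rho\ge0$. So a level set of $\mu=(\mu_1,\mu_2)$ can meet both $E_r$ and $Z$ only if $\mu$ lies in
$$
B=\bigl\{\mu\mid\mu_1\ge1,\ \ \rho\ge0,\ \ \rho+1-r\le\delta\mu_2\bigr\}.
$$
On $B$ we have $\mu_2>0$ and $q\mu_2=n(1+\rho)-p\mu_1\le q+n\rho$, whence
$$
0<\delta\mu_2-\rho\le\delta-\rho\Bigl(1-\frac{n\delta}q\Bigr)\le\delta .
$$
It follows that $B$ is compact. By \eqref{e:Er} it also follows that there is $h\in(0,\frac1q)$ with $x_3\le h$ at all points of $E_r$ over~$B$.

On $\{z_1z_2\ne0\}$ the functions $\mu_1,\theta_1,\mu_2,\theta_2$ and $w=z_3\,e^{2\pi i(p\theta_2-q\theta_1)}$ are coordinates, in which
$$
\omega=d\mu_1\wedge d\theta_1+d\mu_2\wedge d\theta_2+\tfrac i2\,dw\wedge d\bar w,\qquad x_3=\pi|w|^2 .
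$$
Their range contains the open set $U=\{\mu_2>0,\ q\pi|w|^2<\mu_1\}$, and $U$ contains all points of $E_r$ over~$B$.

Let $D=\{\pi|w|^2\le h\}$. Since $h<\frac1q$, an area preserving isotopy inside the open disc of area $\frac1q$ moves $D$ off the origin. Follow it by the radial isotopy of $\CC\setminus\{0\}$ that gradually increases $\pi|w|^2$ by $\frac{\mu_1-1}q$. For each $\mu_1\ge1$ this gives an isotopy of $D$ inside $\{q\pi|w|^2<\mu_1\}$ that ends in $\{q\pi|w|^2>\mu_1-1\}$, and it depends smoothly on~$\mu_1$. As $D$ is simply connected, these isotopies are generated by a smooth family of Hamiltonians. Extending and cutting off, we obtain a time-dependent Hamiltonian $H_t(\mu,w)$ with compact support in $U$ that generates them for all $\mu\in B$.

The flow of $H_t$ on $\CC^3$ preserves $\mu$, because $H_t$ does not depend on $\theta_1,\theta_2$. At time one, the points of $E_r$ over $B$ satisfy $x_1=\mu_1-q\pi|w|^2<1$. The other points of $E_r$ stay in level sets of $\mu$ that miss~$Z$. So the image of $E_r$ lies in $\cN\times\CC$. \qed

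\subsection{Proof of Proposition~\ref{p:wind}}
Let $c=(1,1)$ and $K=\overline\Omega-c$. Since $t(X)\ge1$, the convex set $K$ contains $(-1,-1)$, $(1,-1)$, $(-1,1)$ and a point with coordinate sum at least~$1$. Hence $0$ is an interior point of $K$. Distinguishing the cases $m_1>m_2$, $m_1<m_2$ and $m_1=m_2$, we also see that
\begin{equation}\label{e:support}
\max_{v\in K}\,m\cdot v\ge1\qquad\text{for all }m\in\ZZ^2\setminus\{0\}.
\end{equation}
For $0<t<1$ set $L_t=\{x\in\RR_{>0}^2\mid\min(x_1,x_2)<t\}$. Let $\Omega^\circ$ be the interior of $\Omega$ in~$\RR^2$.

\begin{lemma}\label{l:phi}
There is a local diffeomorphism $\varphi\colon L_t\to\Omega^\circ\setminus\{c\}$ with the following properties.
\begin{itemize}
\item[(i)] If $\vartheta\colon L_t\to\RR$ is a continuous argument of $\varphi-c$, then $(\varphi,\vartheta)$ is injective.
\item[(ii)] $\|D\varphi(x)^Tm\|_\infty\ge1$ for all $x\in L_t$ and all $m\in\ZZ^2\setminus\{0\}$.
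\end{itemize}
\end{lemma}

\begin{proof}
It suffices to construct, for all $t,r\in(0,1)$, such a map with the lower bound $r$ in~(ii). Indeed, we can then take $r\in(t,1)$, construct the map on $L_{t/r}$, and precompose with $x\mapsto x/r$.

Choose a smooth convex curve $\Gamma\subset K$ that agrees with $\partial K$ near $(0,-1)$ and $(-1,0)$, and is so close to $\partial K$ that it encloses $r'K$ for some $r'>r$. Parametrize it periodically and counterclockwise by arc length, with $\Gamma(l)=(l,-1)$ for $|l|\le\varepsilon$. We claim that there is $\gamma>0$ such that for all $l$ and all $m\in\ZZ^2\setminus\{0\}$,
\begin{equation}\label{e:gamma}
|m\cdot\Gamma(l)|\le r\quad\Longrightarrow\quad|m\cdot\Gamma'(l)|\ge\gamma .
\end{equation}
Since $\det(\Gamma,\Gamma')$ is bounded away from zero, this holds with $\gamma=1$ for all but finitely many~$m$. For each remaining $m$, a zero of $m\cdot\Gamma'$ is a maximum or minimum of $m\cdot\Gamma$ by convexity, and there $|m\cdot\Gamma|\ge r'$ by~\eqref{e:support}. The claim now follows from compactness.

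Fix $M$ with $M(1-t)\ge\max\{1,1/\gamma\}$. Let $\chi$ be a non-decreasing smooth function that equals $0$ near $(-\infty,1]$ and $1$ on $[1+\frac\varepsilon M,\infty)$. On $L_t\cap(0,1]^2$ let $\varphi$ be the identity. On the arm $L_t\cap\{x_1\ge1\}$ set
$$
\varphi(x)=c+(1-x_2)\,\Gamma(l(x)),\qquad l(x)=(x_1-1)\Bigl(\frac{1-\chi(x_1)}{1-x_2}+M\chi(x_1)\Bigr).
$$
On the other arm make the same construction with the coordinates exchanged, so that it winds clockwise. The image lies in $\Omega^\circ\setminus\{c\}$.

For $1\le x_1\le1+\frac\varepsilon M$ we have $0\le l\le\varepsilon$, so $\varphi(x)=(1+(1-x_2)\,l(x),\,x_2)$. This is the identity near $x_1=1$. Moreover $\partial_1\varphi_1\ge1$, because $M(1-x_2)\ge1$. So $D\varphi$ is triangular with diagonal entries at least $1$, and (ii) holds there. For $x_1\ge1+\frac\varepsilon M$ the matrix $D\varphi$ is invertible as well, and
$$
D\varphi^Tm=\bigl(M(1-x_2)\,m\cdot\Gamma'(l),\ -m\cdot\Gamma(l)\bigr).
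$$
By \eqref{e:gamma} this vector has norm at least~$r$.

Finally, normalize $\vartheta$ to take values in $(\pi,\frac{3\pi}2)$ on $L_t\cap(0,1)^2$. Then $\vartheta\ge\frac{3\pi}2$ on the first arm and $\vartheta\le\pi$ on the second. On the first arm $\vartheta$ determines $l$, then $|\varphi-c|$ determines $x_2$, and then $l$ determines $x_1$ since $\partial_1l>0$. The second arm is symmetric. This proves~(i).
\end{proof}

For every $\varepsilon>0$, any disc in $\CC$ has an area preserving embedding into $\RR_{>0}\times(0,1)$ whose first component is at most $\pi|z|^2+\varepsilon$, see~\cite[\S3.1]{Sch05}. Apply this to $z_1$ and $z_2$, and write $z_3=\xi+i\eta$. A given compact subset of $\cN\times\CC$ then embeds into
$$
V=\bigl\{(x,\xi;\theta,\eta)\mid x\in L_t,\ \ |\xi|<S,\ \ \theta\in(0,1)^2,\ \ \eta\in\RR\bigr\}
$$
for some $t<1$ and $S>0$, where $V$ carries the form $\sum dx_j\wedge d\theta_j+d\xi\wedge d\eta$. Take $\varphi$ and $\vartheta$ from Lemma~\ref{l:phi}, and define
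$$
\Phi(x,\xi)=\bigl(\varphi(x),\ \xi+S\vartheta(x)\bigr).
$$
If $\varphi(x)=\varphi(x')$ with $x\ne x'$, then $|\vartheta(x)-\vartheta(x')|\ge2\pi$ by~(i). So $\Phi$ embeds $L_t\times(-S,S)$ into $\Omega^\circ\times\RR$. Its cotangent lift, with the first two fibre coordinates reduced modulo $\ZZ^2$, is the symplectic immersion
$$
(x,\xi;\theta,\eta)\longmapsto\Bigl(\Phi(x,\xi);\ (D\varphi^T)^{-1}\bigl(\theta-S\eta\,\nabla\vartheta\bigr)\bmod\ZZ^2,\ \eta\Bigr)
$$
of $V$ into $\Omega^\circ\times T^2\times\CC\subset X\times\CC$. Two points with the same image have the same $x$, $\xi$ and $\eta$, and their angles satisfy $\theta-\theta'=D\varphi^Tm$ for some $m\in\ZZ^2$. Since $\|\theta-\theta'\|_\infty<1$, property~(ii) forces $m=0$. The immersion is therefore an embedding. \qed

\begin{thebibliography}{99}

\bibitem{BuHi11} O.~Buse and R.~Hind, Symplectic embeddings of ellipsoids in dimension greater than four, \emph{Geom. Topol.} 15 (2011), 2091--2110.

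\bibitem{CaWa11} D.~Calegari and A.~Walker, Ziggurats and rotation numbers, \emph{J. Mod. Dyn.} 5 (2011), 711--746.

\bibitem{CiMo07} K.~Cieliebak and K.~Mohnke, Symplectic hypersurfaces and transversality in Gromov--Witten theory, \emph{J. Symplectic Geom.} 5 (2007), 281--356.

\bibitem{CFS17} D.~Cristofaro-Gardiner, D.~Frenkel and F.~Schlenk, Symplectic embeddings of four-dimensional ellipsoids into integral polydiscs, arXiv:1604.06206.

\bibitem{CrHi18} D.~Cristofaro-Gardiner and R.~Hind, Symplectic embeddings of products, arXiv:1508.02659.

\bibitem{CHM18} D.~Cristofaro-Gardiner, R.~Hind and D.~McDuff, The ghost stairs stabilize to sharp symplectic embedding obstructions, \emph{J. Topol.} 11 (2018), 309--378.

\bibitem{CHS22} D.~Cristofaro-Gardiner, R.~Hind and K.~Siegel, Higher symplectic capacities and the stabilized embedding problem for integral ellipsoids, arXiv:2102.07895.

\bibitem{FrMu12} D.~Frenkel and D.~M\"uller, Symplectic embeddings of 4-dimensional ellipsoids into cubes, arXiv:1210.2266.

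\bibitem{Gr85} M.~Gromov, Pseudo holomorphic curves in symplectic manifolds, \emph{Invent. Math.} 82 (1985), 307--347.

\bibitem{GP10} M.~Gross and R.~Pandharipande, Quivers, curves, and the tropical vertex, \emph{Port. Math.} 67 (2010), 211--259.

\bibitem{GPS10} M.~Gross, R.~Pandharipande and B.~Siebert, The tropical vertex, \emph{Duke Math. J.} 153 (2010), 297--362.

\bibitem{Gu08} L.~Guth, Symplectic embeddings of polydisks, \emph{Invent. Math.} 172 (2008), 477--489.

\bibitem{Hi15} R.~Hind, Some optimal embeddings of symplectic ellipsoids, \emph{J. Topol.} 8 (2015), 871--883.

\bibitem{HiKe14} R.~Hind and E.~Kerman, New obstructions to symplectic embeddings, \emph{Invent. Math.} 196 (2014), 383--452.

\bibitem{HLS97} H.~Hofer, V.~Lizan and J.-C.~Sikorav, On genericity for holomorphic curves in four-dimensional almost-complex manifolds, \emph{J. Geom. Anal.} 7 (1997), 149--159.

\bibitem{JaNe85} M.~Jankins and W.~Neumann, Rotation numbers of products of circle homeomorphisms, \emph{Math. Ann.} 271 (1985), 381--400.

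\bibitem{McD11} D.~McDuff, Displacing Lagrangian toric fibers via probes, in: \emph{Low-dimensional and symplectic topology}, Proc. Sympos. Pure Math. 82, AMS, 2011, 131--160.

\bibitem{McD18} D.~McDuff, A remark on the stabilized symplectic embedding problem for ellipsoids, arXiv:1703.07838.

\bibitem{McSch12} D.~McDuff and F.~Schlenk, The embedding capacity of 4-dimensional symplectic ellipsoids, \emph{Ann. of Math.} 175 (2012), 1191--1282.

\bibitem{MS21} D.~McDuff and K.~Siegel, Counting curves with local tangency constraints, arXiv:1906.02394.

\bibitem{MS23} D.~McDuff and K.~Siegel, Ellipsoidal superpotentials and singular curve counts, arXiv:2308.07542.

\bibitem{MS24} D.~McDuff and K.~Siegel, Sesquicuspidal curves, scattering diagrams, and symplectic nonsqueezing, arXiv:2412.00561.

\bibitem{OA26} OpenAI, Symplectic ball packings in higher dimensions, preprint (2026), github.com/openai/math.

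\bibitem{Re10} M.~Reineke, Poisson automorphisms and quiver moduli, \emph{J. Inst. Math. Jussieu} 9 (2010), 653--667.

\bibitem{Sch05} F.~Schlenk, \emph{Embedding problems in symplectic geometry}, de Gruyter, Berlin, 2005.

\bibitem{Si25} K.~Siegel, Lectures on stabilized ellipsoid embeddings, arXiv:2511.12925.

\bibitem{Tr95} L.~Traynor, Symplectic packing constructions, \emph{J. Differential Geom.} 42 (1995), 411--429.

\end{thebibliography}

\end{document}
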